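\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Szlenk power type and asymptotic type of twisted sums]{Szlenk power type and asymptotic type of twisted sums: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey, Draga and Kochanek showed that the Szlenk power type and the asymptotic type of a Banach space are determined by those of any subspace and the corresponding quotient. We give short, self-contained proofs of both results for arbitrary real or complex spaces. The first follows from a linear recursion for $\e$-Szlenk indices, which we derive from their definition without trees or renormings. The second is reduced to a classical blocking computation by an exact splitting of weakly null trees along ultrafilters.
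\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $Y$ be a closed subspace of a Banach space $X$. Much of the local geometry of $X$ can be recovered from $Y$ and $X/Y$. Giesy \cite{Giesy} proved this for B-convexity. Enflo, Lindenstrauss and Pisier \cite{ELP} showed that the supremum of the Rademacher types of $X$ is the smaller of the corresponding suprema for $Y$ and $X/Y$.

In asymptotic geometry, a central invariant is the Szlenk index $Sz(X)$, together with the Szlenk power type $\sfp(X)$, which governs asymptotically uniformly smooth renormings \cite{GKL}. Refining an estimate of Lancien \cite{L}, Brooker and Lancien \cite{BL} proved, for spaces of countable Szlenk index, that
\begin{equation}\label{BLineq}
Sz(X,\e)\leq Sz(X/Y,\e/C)\,Sz(Y,\e/C).
\end{equation}
This gives $\sfp(X)\leq\sfp(Y)+\sfp(X/Y)$. Causey, Draga and Kochanek \cite{CDK} found the sharp formula. They also treated the suprema $\sft(X)$ and $\sfq(X)$ of the asymptotic types and the asymptotic basic types of $X$. The purpose of this note is to give a simpler proof of their theorem, which reads as follows. (The definitions are recalled in Sections~2 and~3.)

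\begin{theorem}[{\cite[Theorems 1.5 and 7.5]{CDK}}]\label{main}
For every Banach space $X$ and every closed subspace $Y$ of $X$:
\begin{enumerate}[{\rm (i)}]
\item $\sfp(X)=\max\{\sfp(Y),\sfp(X/Y)\}$;
\item $\sft(X)=\min\{\sft(Y),\sft(X/Y)\}$ and $\sfq(X)=\min\{\sfq(Y),\sfq(X/Y)\}$;
\item each of the conditions `$\sfp(\cdot)\leq p$', `$\sft(\cdot)\geq t$', `$Sz(\cdot)\leq\omega$' and `$\ell_1$ is not asymptotically finitely representable in $\cdot$' holds for $X$ if and only if it holds for both $Y$ and $X/Y$.
\end{enumerate}
\end{theorem}

In \cite{CDK}, clause (ii) is obtained by carrying the method of \cite{ELP} over to weakly null trees through repeated prunings. Clause (i) is then deduced from the identification of $\sfp(X)$ with the exponent conjugate to $\sfq(X)$, which rests on renorming theory and on a description of the Szlenk index by trees. Causey, Fovelle and Lancien \cite[Section~5]{CFL} later gave a more direct argument for (i). It concerns classes of spaces defined by games with weakly null vectors, so it too has to be translated back to the Szlenk index. Baudier and Fovelle \cite{BF} simplified the proof that $\sft(X)>1$ exactly when $\ell_1$ is not asymptotically finitely representable in $X$, but they quote the three-space property from \cite{CDK}.

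Our proof of (i), in Section~2, needs no such translation. We return to the argument behind \eqref{BLineq} and let the scale $\delta$ at which $B_{Y^*}$ is derived be independent of $\e$. This gives
\begin{equation}\label{key}
Sz(X,\e)\leq Sz(Y,\delta)\Bigl[Sz\Bigl(X/Y,\frac{\e}{12}\Bigr)+Sz\Bigl(X,\frac{\e}{4\delta}\Bigr)\Bigr]\qquad(\e>0,\ 0<\delta\leq1).
\end{equation}
With $\delta=\e/8$ we recover \eqref{BLineq}. With $\delta$ small and \emph{fixed}, we get instead a contractive recursion for $\e^qSz(X,\e)$, and (i) follows by summing a geometric series. The same computation yields an endpoint estimate, stated in Theorem~\ref{szthm}.

For (ii) we keep the blocking scheme of \cite{ELP} and \cite{CDK}, but remove the combinatorics of trees. Once limits are taken along ultrafilters, Goldstine's theorem splits a weakly null tree exactly into a tree in $Y$ and a tree controlled by the quotient norm (Lemma~\ref{lift}). We apply this to one choice of signs at a time, so no simultaneous selection over all signs is needed. Neither are prunings, submultiplicativity of type constants, or the Kahane--Khintchine inequality. Clause (ii) is Theorem~\ref{typethm}, and the last two conditions in (iii) are covered by Theorem~\ref{szthm} and Proposition~\ref{ellone}. The proofs use only textbook functional analysis.

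\section{The Szlenk index of a twisted sum}
Throughout, $X$ is a Banach space over $\K\in\{\mathbb{R},\mathbb{C}\}$ with unit ball $B_X$, and $Y$ is a closed subspace. We write $Q\colon X\to X/Y$ for the quotient map and $R\colon X^*\to Y^*$ for the restriction map, and we identify $(X/Y)^*$ with $Y^\perp$.

For a weak$^*$ compact set $K\subset X^*$ and $\e>0$, let $s_\e(K)$ consist of those $x^*\in K$ for which $\diam(V\cap K)>\e$ whenever $V\ni x^*$ is weak$^*$ open. This set is again weak$^*$ compact. Let $Sz(K,\e)$ be the least integer $n$ such that the $n$th iterate $s^n_\e(K)$ is empty, and put $Sz(K,\e)=\infty$ if there is none. Set
$$
Sz(X,\e)=Sz(B_{X^*},\e),\qquad \sfp(X)=\limsup_{\e\to0^+}\frac{\log Sz(X,\e)}{|\log\e|}\in[0,\infty].
$$
Transfinite derivations will not be needed: by compactness, the condition $Sz(X)\leq\omega$ says that $Sz(X,\e)<\infty$ for all $\e>0$. We use three immediate consequences of the definition.
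\begin{enumerate}[(S1)]
\item $Sz(x^*+cK,c\e)=Sz(K,\e)$ for $c>0$. Moreover, $Sz(X,\e)$ is nonincreasing in $\e$ and equals $1$ for $\e\geq2$.
\item If $V$ is weak$^*$ open and $K\cap V\subset L$, then $s_\e(K)\cap V\subset s_\e(L)$, and hence $s^n_\e(K)\cap V\subset s^n_\e(L)$ for all $n$. In particular, derivations preserve inclusions.
\item Every $x^*\in s_{2\e}(K)$ is the weak$^*$ limit of a net in $K$ whose terms are at distance greater than $\e$ from $x^*$. Conversely, the limit of any such net lies in $s_\e(K)$.
\end{enumerate}

The two lemmas below are known; the second is the finite case of an estimate of Causey \cite{C}. We include their proofs.

\begin{lemma}\label{hered}
We have $Sz(X/Y,\e)\leq Sz(X,\e)$ and $Sz(Y,2\e)\leq Sz(X,\e)$.
\end{lemma}
\begin{proof}
The first inequality holds because $B_{Y^\perp}\subset B_{X^*}$. For the second, we show by induction that $s^n_{2\e}(B_{Y^*})\subset R(s_\e^n(B_{X^*}))$. The case $n=0$ is the Hahn--Banach theorem. If $y^*\in s^{n+1}_{2\e}(B_{Y^*})$, then (S3) and the induction hypothesis give $x_\alpha^*\in s^n_\e(B_{X^*})$ with $Rx^*_\alpha\to y^*$ weak$^*$ and $\|Rx_\alpha^*-y^*\|>\e$. A subnet converges weak$^*$ to some $x^*$. Then $Rx^*=y^*$ and $\|x_\alpha^*-x^*\|>\e$, so $x^*\in s_\e^{n+1}(B_{X^*})$.
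\end{proof}

\begin{lemma}\label{sum}
If $K,L\subset X^*$ are weak$^*$ compact, then $Sz(K+L,4\e)\leq Sz(K,\e)+Sz(L,\e)$.
\end{lemma}
\begin{proof}
It suffices to prove, by induction on $n$, that
$$
s_{4\e}^n(K+L)\subset\bigcup_{i+j=n}\bigl(s_\e^i(K)+s_\e^j(L)\bigr).
$$
Assume this for $n$ and let $x^*\in s_{4\e}^{n+1}(K+L)$. By (S3), $x^*$ is the weak$^*$ limit of a net $(u_\alpha^*+v_\alpha^*)$ at distance greater than $2\e$ from $x^*$, where $u^*_\alpha\in s^i_\e(K)$, $v^*_\alpha\in s^j_\e(L)$ and $i+j=n$. Along a subnet, $i$ and $j$ are constant, both $(u_\alpha^*)$ and $(v_\alpha^*)$ converge weak$^*$, and one of them stays at distance greater than $\e$ from its limit. By (S3), that limit survives one more derivation.
\end{proof}

The next proof follows that of \cite[Lemma~2.3]{BL}, with one change. There, the error term $\delta B_{X^*}$ is made negligible by taking $\delta$ proportional to $\e$. Here it is kept and estimated by the Szlenk index of $X$ itself.

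\begin{proposition}\label{keyprop}
Inequality \eqref{key} holds for all $\e>0$ and $0<\delta\leq1$.
\end{proposition}
\begin{proof}
We may assume that the right-hand side is finite. Put $L=3B_{Y^\perp}+\delta B_{X^*}$ and $M=Sz(L,\e)$. By Lemma~\ref{sum} and (S1),
$$
M\leq Sz(X/Y,\e/12)+Sz(X,\e/(4\delta)).
$$
Consider the weak$^*$ compact sets $K_j=B_{X^*}\cap R^{-1}(s^j_\delta(B_{Y^*}))$. We claim that
\begin{equation}\label{step}
s_\e^M(K_j)\subset K_{j+1}\qquad(j\geq0).
\end{equation}
Let $x^*\in K_j\setminus K_{j+1}$. As $R$ is weak$^*$ continuous, $x^*$ has a weak$^*$ open neighborhood $V$ with $\diam R(V\cap K_j)\leq\delta$. Given $u^*\in V\cap K_j$, extend $R(u^*-x^*)$ to a functional $v^*\in\delta B_{X^*}$. Then $u^*-x^*-v^*$ lies in $Y^\perp$ and has norm at most $3$. Thus $V\cap K_j\subset x^*+L$. By (S1) and (S2), $V$ is disjoint from $s^M_\e(K_j)$, which proves \eqref{step}.

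Since $K_0=B_{X^*}$, it follows that $s_\e^{Mj}(B_{X^*})\subset K_j$ for all $j$. The set $K_j$ is empty for $j=Sz(Y,\delta)$.
\end{proof}

\begin{theorem}\label{szthm}
If $\sfp(Y)<q<\infty$ and $Sz(X/Y,\e)=O(\e^{-q})$ as $\e\to0^+$, then $Sz(X,\e)=O(\e^{-q})$. Consequently,
$$
\sfp(X)=\max\{\sfp(Y),\sfp(X/Y)\}.
$$
Furthermore, $Sz(X)\leq\omega$ if and only if $Sz(Y)\leq\omega$ and $Sz(X/Y)\leq\omega$.
\end{theorem}
\begin{proof}
Since $\sfp(Y)<q$, we can fix $\delta$ so small that $\lambda=4\delta<1$ and $\lambda^qSz(Y,\delta)\leq\frac12$. Put $f(\e)=\e^qSz(X,\e)$. Multiplying \eqref{key} by $\e^q$ and using the assumption on $X/Y$, we find a constant $A$ such that
$$
f(\e)\leq A+\tfrac12f(\e/\lambda)\qquad(0<\e<2).
$$
Iterate this until the argument enters $[2,2/\lambda)$, where $f\leq(2/\lambda)^q$ by (S1). We obtain $f\leq2A+(2/\lambda)^q$ on $(0,2)$, which is the first assertion.

This applies to every $q>\max\{\sfp(Y),\sfp(X/Y)\}$, so $\sfp(X)$ is at most that maximum. Also, \eqref{key} with $\delta=\e/8$ reads $Sz(X,\e)\leq Sz(Y,\e/8)[Sz(X/Y,\e/12)+1]$, so finiteness of the indices passes from $Y$ and $X/Y$ to $X$. In both cases the converse is Lemma~\ref{hered}.
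\end{proof}

\section{Asymptotic structures and lifting}
Asymptotic structures come from \cite{MMT}; we use the formulation in \cite{CDK}. A \emph{weakly null tree} of height $n$ is a family $(x_t)$, indexed by the nonempty sequences of length at most $n$ in a directed set $D$, such that the net $(x_{(t,u)})_{u\in D}$ is weakly null for every sequence $t$ of length less than $n$. Each $t\in D^n$ determines a \emph{branch seminorm} $a\mapsto\|\sum_ka_kx_{t|_k}\|$ on $\K^n$. Distances between seminorms are measured uniformly on $B_{\ell_\infty^n}$.

\begin{definition}
The set $\{X\}_n$ consists of the norms $\rho$ on $\K^n$ for which the canonical basis is normalized and monotone and which have the following property: for each $\delta>0$, some weakly null tree of unit vectors in $X$ has all its branch seminorms within $\delta$ of $\rho$.

Let $(\xi_k)$ be a sequence of independent Rademacher variables (respectively, let $\xi_k\equiv1$). The space $X$ has \emph{asymptotic type $p$} (respectively, \emph{asymptotic basic type $p$}) if there is a constant $T$ with
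$$
\|\rho(\xi_1a_1,\ldots,\xi_na_n)\|_{L_p}\leq T\|a\|_{\ell_p^n}\qquad(n\in\N,\ \rho\in\{X\}_n,\ a\in\K^n).
$$
The supremum of such $p\in[1,\infty]$ is denoted by $\sft(X)$ (respectively, $\sfq(X)$). Finally, $\ell_1$ is \emph{asymptotically finitely representable} in $X$ if the $\ell_1^n$-norm belongs to $\{X\}_n$ for every $n$.
\end{definition}

The sets $\{X\}_n$ are closed. Both kinds of type hold for $p=1$ and pass to smaller exponents, so only finite $p$ need be considered.

We now replace trees by vectors of an ultrapower. Given ultrafilters $\U_k$ on sets $I_k$, let $\U=\U_1\otimes\cdots\otimes\U_n$ be their product. Thus the limit along $\U$ is the iterated limit $\lim_{i_1,\U_1}\cdots\lim_{i_n,\U_n}$. For a bounded map $x\colon I_1\times\cdots\times I_n\to X$ we write $\|x\|=\lim_{i,\U}\|x(i)\|$. This is a seminorm.

\begin{definition}
An \emph{asymptotic sequence} in $X$ is a sequence $(x_k)_{k=1}^n$ of such maps, for some choice of the $I_k$ and $\U_k$, such that $x_k$ depends only on $i_1,\ldots,i_k$ and
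$$
\lim_{i_k,\U_k}x_k(i_1,\ldots,i_k)=0\quad\text{weakly, for all }i_1,\ldots,i_{k-1}.
$$
\end{definition}

Operators map asymptotic sequences to asymptotic sequences. One may append zero terms, or add dummy variables, without changing any norms. One may also form \emph{blocks}: if $F_1<\cdots<F_m$ are nonempty subsets of $\{1,\ldots,n\}$ and the $a_k$ are scalars, then $(\sum_{k\in F_j}a_kx_k)_{j=1}^m$ is an asymptotic sequence. To see this, regard the variables $i_k$ with $\max F_{j-1}<k\leq\max F_j$ (where $\max F_0=0$) as a single variable carrying the product ultrafilter. This too changes no norms. In particular, subsequences of asymptotic sequences are asymptotic.

The following routine lemma connects the two definitions; it takes the place of \cite[Lemma~6.2]{CDK}.

\begin{lemma}\label{dict}
The set $\{X\}_n$ is the closure of the set of functions $\rho(a)=\|\sum_ka_kx_k\|$, where $(x_k)_{k=1}^n$ is an asymptotic sequence in $X$ with $\|x_k\|=1$ for all $k$.
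\end{lemma}
\begin{proof}
A weakly null tree of unit vectors becomes an asymptotic sequence once $D$ is given an ultrafilter containing all its tails. The resulting $\rho$ is a limit of branch seminorms. Hence $\{X\}_n$ lies in the closure.

Conversely, let $(x_k)$ and $\rho$ be as in the statement. By weak lower semicontinuity of the norm, the canonical basis is monotone for $\rho$. As it is also normalized, $\rho$ is a norm. Fix $0<\delta<1$. The seminorms $\rho_i(a)=\|\sum_ka_kx_k(i)\|$ are equi-Lipschitz and tend to $\rho$ pointwise along $\U$. So the set $G$ of those $i$ for which $\rho_i$ is within $\delta$ of $\rho$ belongs to $\U$.

Call $(i_1,\ldots,i_k)$ \emph{good} if the set of $(i_{k+1},\ldots,i_n)$ completing it to an element of $G$ belongs to $\U_{k+1}\otimes\cdots\otimes\U_n$; for $k=n$ this means that it lies in $G$. The empty sequence is good, and almost every one-term extension of a good sequence is good. Let $D$ be the directed set of weak neighborhoods of $0$. Recursively, we can assign to each $t=(V_1,\ldots,V_k)\in D^k$ a good sequence $i(t)$ of length $k$, extending $i(t|_{k-1})$, such that $x_t:=x_k(i(t))\in V_k$. The tree $(x_t)$ is weakly null and its branch seminorms are within $\delta$ of $\rho$. In particular $|\|x_t\|-1|<\delta$. Therefore $(x_t/\|x_t\|)$ is weakly null and its branch seminorms are within $(n+1)\delta$ of $\rho$. Thus $\rho\in\{X\}_n$.
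\end{proof}

The next lemma is a version for asymptotic sequences of the standard lifting of weakly null nets through a quotient map. Approximate forms of its second clause are \cite[Lemmas~7.1 and~7.2]{CDK}.

\begin{lemma}\label{lift}
After adding dummy variables, the following hold.
\begin{enumerate}[{\rm (i)}]
\item For every asymptotic sequence $(w_k)$ in $X/Y$ there is an asymptotic sequence $(z_k)$ in $X$ with $Qz_k=w_k$ and $\|z_k\|\leq4\|w_k\|$.
\item Every asymptotic sequence $(x_k)$ in $X$ can be written as $x_k=y_k+z_k$, where $(y_k)$ is asymptotic in $Y$, $(z_k)$ is asymptotic in $X$, and
$$
\|y_k\|\leq5\|x_k\|,\qquad\|z_k\|\leq4\|Qx_k\|.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $s\in I_1\times\cdots\times I_{k-1}$ and $i\in I_k$, choose $v_k(s,i)\in X$ with $Qv_k(s,i)=w_k(s,i)$ and $\|v_k(s,i)\|\leq2\|w_k(s,i)\|$. Let $v^{**}_s\in X^{**}$ be the weak$^*$ limit of $v_k(s,i)$ along $\U_k$. Since $w_k(s,\cdot)$ is weakly null, $v_s^{**}\in Y^{\perp\perp}=Y^{**}$.

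Let $J$ be the directed set of weak$^*$ neighborhoods of $0$ in $X^{**}$, with an ultrafilter $\mathcal V$ containing its tails. For $V\in J$, Goldstine's theorem provides $c_k(s,V)\in Y\cap(v_s^{**}+V)$ such that
$$
\|c_k(s,V)\|\leq\|v_s^{**}\|\leq\lim_{i,\U_k}\|v_k(s,i)\|.
$$
Replace each $(I_k,\U_k)$ by $(I_k\times J,\U_k\otimes\mathcal V)$ and define $z_k=v_k(s,i)-c_k(s,V)$, where $(i,V)$ is the new $k$th variable. Both terms tend weak$^*$ to $v_s^{**}$ in that variable, so $(z_k)$ is asymptotic. Moreover, $Qz_k=w_k$ at every point, and $\|z_k\|\leq2\|v_k\|\leq4\|w_k\|$.

(ii) Apply (i) to $w_k=Qx_k$. The maps $y_k=x_k-z_k$ take values in $Y$, and the weak topology of $Y$ is the one inherited from $X$.
\end{proof}

\section{The asymptotic type of a twisted sum}
Fix either of the two choices of $(\xi_k)$, and say `type' for the corresponding notion. For $1\leq p<\infty$, let $T_n(X)$ be the least constant such that
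$$
\Bigl\|\sum_{k=1}^n\xi_kx_k\Bigr\|_{L_p}\leq T_n(X)\Bigl(\sum_{k=1}^n\|x_k\|^p\Bigr)^{1/p}
$$
for every asymptotic sequence $(x_k)_{k=1}^n$ in $X$. Then $T_n(X)\leq n$, and $T_n(X)$ is nondecreasing in $n$. Discarding the terms of norm zero and normalizing the others, we see from Lemma~\ref{dict} that $X$ has type $p$ if and only if $\sup_nT_n(X)<\infty$.

The last inequality below is that of \cite[Theorem~1]{ELP}, in the asymptotic form given, with other constants, in \cite[Lemma~7.3]{CDK}.

\begin{lemma}\label{elp}
For all $m,n\in\N$ we have $T_n(Y)\leq T_n(X)$, $T_n(X/Y)\leq4T_n(X)$ and
$$
T_{mn}(X)\leq5T_n(Y)T_m(X)+4T_n(X)T_m(X/Y).
$$
\end{lemma}
\begin{proof}
The first inequality is clear, and the second follows from Lemma~\ref{lift}(i). For the third, take an asymptotic sequence $(x_k)_{k=1}^{mn}$ and split its indices into consecutive intervals $F_1,\ldots,F_n$ of length $m$. Let $(\xi_j')$ be an independent copy of $(\xi_k)$. For each fixed value of $\xi=(\xi_k)$, the blocks $u_j(\xi)=\sum_{k\in F_j}\xi_kx_k$ form an asymptotic sequence. Splitting it by Lemma~\ref{lift}(ii) gives
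$$
\Bigl\|\sum_{j}\xi'_ju_j(\xi)\Bigr\|_{L_p(\xi')}\leq5T_n(Y)\Bigl(\sum_j\|u_j(\xi)\|^p\Bigr)^{1/p}+4T_n(X)\Bigl(\sum_j\|Qu_j(\xi)\|^p\Bigr)^{1/p}.
$$
The splitting no longer appears here, so its dependence on $\xi$ is irrelevant. Now take $L_p$-norms in $\xi$. The left side becomes $\|\sum_k\xi_kx_k\|_{L_p}$, because the products $\xi_j'\xi_k$ $(k\in F_j)$ have the same joint distribution as the $\xi_k$. On the right, use Minkowski's inequality and the bounds
$$
\E\|u_j\|^p\leq T_m(X)^p\sum_{k\in F_j}\|x_k\|^p,\qquad\E\|Qu_j\|^p\leq T_m(X/Y)^p\sum_{k\in F_j}\|x_k\|^p.\qedhere
$$
\end{proof}

To conclude, we use the classical device of grouping vectors by size.

\begin{theorem}\label{typethm}
We have $\sft(X)=\min\{\sft(Y),\sft(X/Y)\}$ and $\sfq(X)=\min\{\sfq(Y),\sfq(X/Y)\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{elp}, type $p$ passes from $X$ to $Y$ and $X/Y$. It remains to show that if $Y$ and $X/Y$ have type $p$ and $1\leq r<p<\infty$, then $X$ has type $r$.

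Lemma~\ref{elp} with $m=n$ gives a constant $C$ such that $T_{n^2}(X)\leq CT_n(X)$ for all $n$. Hence $T_{N_j}(X)\leq2C^j$, where $N_j=2^{2^j}$ and $j\geq0$. Put $N_{-1}=1$. Given an asymptotic sequence with $\sum_k\|x_k\|^r=1$, let
$$
S_j=\bigl\{k\colon N_j^{-1}<\|x_k\|^r\leq N_{j-1}^{-1}\bigr\}\qquad(j\geq0).
$$
These sets partition the indices with $\|x_k\|\neq0$. They satisfy $|S_j|\leq N_j$ and $\sum_{k\in S_j}\|x_k\|^p\leq N_{j-1}^{1-p/r}$. Therefore
$$
\Bigl\|\sum_k\xi_kx_k\Bigr\|_{L_r}\leq\sum_{j\geq0}\Bigl\|\sum_{k\in S_j}\xi_kx_k\Bigr\|_{L_p}\leq\sum_{j\geq0}2C^jN_{j-1}^{1/p-1/r}.
$$
The last series converges, and its sum does not depend on $(x_k)$.
\end{proof}

Only the assertion about $\ell_1$ is left. In \cite{CDK} it is deduced from an asymptotic version of Pisier's $\ell_1$-theorem. With Lemma~\ref{lift} at hand, the blocking arguments of James \cite{James} and Giesy \cite{Giesy} apply directly; a parameter similar to the one below is used in \cite{BF}.

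\begin{proposition}\label{ellone}
The space $\ell_1$ is asymptotically finitely representable in $X$ if and only if it is so in $Y$ or in $X/Y$.
\end{proposition}
\begin{proof}
Define
$$
b_n(X)=\sup\ \min\Bigl\{\Bigl\|\sum_{k=1}^na_kx_k\Bigr\|\colon\|a\|_{\ell_1^n}=1\Bigr\}\in[0,1],
$$
the supremum being over asymptotic sequences in $X$ with all $\|x_k\|\leq1$. Normalizing such a sequence does not decrease a positive minimum. So, by Lemma~\ref{dict}, $b_n(X)=1$ if and only if the $\ell_1^n$-norm belongs to $\{X\}_n$.

Take such a sequence of length $mn$ and cut it into $n$ intervals of length $m$. On the $j$th interval, form a block $u_j$ whose coefficients have $\ell_1$-norm one. Any combination of the $u_j$ with coefficients of $\ell_1$-norm one is then a combination of the same kind of the $x_k$. Choosing the blocks with $\|u_j\|\leq b_m(X)$ gives $b_{mn}(X)\leq b_m(X)b_n(X)$. Hence $\ell_1$ fails to be asymptotically finitely representable in $X$ exactly when $\inf_nb_n(X)=0$.

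Alternatively, choose the blocks with $\|Qu_j\|\leq b_m(X/Y)$ and split $u_j=y_j+z_j$ by Lemma~\ref{lift}(ii). Then $\|y_j\|\leq5$ and $\|z_j\|\leq4b_m(X/Y)$. Taking coefficients for which the combination of the $y_j$ has norm at most $5b_n(Y)$, we get
$$
b_{mn}(X)\leq5b_n(Y)+4b_m(X/Y).
$$
Finally, $b_n(Y)\leq b_n(X)$, and $b_n(X/Y)\leq4b_n(X)$ by Lemma~\ref{lift}(i). Thus $\inf_nb_n(X)=0$ if and only if $\inf_nb_n(Y)=\inf_nb_n(X/Y)=0$.
\end{proof}

Theorems~\ref{szthm} and~\ref{typethm} and Proposition~\ref{ellone} together prove Theorem~\ref{main}.

\end{document}
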